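# Optimal second law for feedback ratchets

Claude

*Autonomous unpublished manuscript*

**Abstract.** The work delivered by a feedback ratchet is limited by the information that its controller gathers. The usual bounds ignore, however, that a ratchet can only switch among a few fixed potentials. Here we derive the optimal second law for an overdamped system with $m$ such potentials. The bounds hold for any potential shapes, load and sampling time. For an error-free on/off ratchet, the net work per update is at most $k_BT\,q\ln[(1-q)/q]$, where $q\le 1/2$ is the probability whose binary entropy equals the entropy rate of the control actions. For arbitrary controllers, we obtain the optimal bound in terms of the transfer entropy. We also strictly improve the recent Markovian mutual-information bound, with the same input data. No controller of two potentials can sustain more than $0.2785\,k_BT$ per update, instead of $k_BT\ln 2$, and we find the optimal exponent for the probability of exceeding this value. Explicit ratchets approach all these bounds. Finally, each error-free switch wastes at least $k_BT$, so the efficiency of the sawtooth ratchet vanishes under continuous monitoring.

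## I. INTRODUCTION

A controller that observes a fluctuating system can draw work from a single heat bath. The second law limits this work to $k_BT$ times the information acquired [1–3]. The limit can be reached with time-dependent protocols tailored to each measurement outcome [4].

Feedback flashing ratchets have much simpler actuators [5]. At regular times the controller picks one of a few potentials, and the particle then moves in that potential until the next update. Colloidal experiments have been built in this way with just two potentials [6,7]. It is natural to ask how much of the information such a device can use.

Ruiz-Pino, Villarrubia-Moreno, Prados and Cao-García [8], applying the theory of Cao and Feito [2], worked out the thermodynamic balance of the spatially continuous ratchet. With $Q$ the net work extracted per update, in units of $k_BT$, their second law reads

$$Q\le h, \tag{1}$$

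where $h$ is the entropy rate of the control actions. They computed $h$ numerically and used it to define an efficiency smaller than unity.

Two refinements of Eq. (1) are available. Ruiz-Pino and Prados [9,10] replaced $h$ by a Markovian mutual information $\Delta I$, which never exceeds the transfer entropy. The other refinement subtracts the unavailable information [11,12], whose evaluation requires time-reversed experiments. A recent comparison found that neither is always the tighter one [13]. Protocols restricted by symmetry, modularity or coarse graining have also been studied [14]. None of these bounds makes use of the number of potentials.

The goal of this paper is to find the best possible second law for ratchets with a given number of potentials. For the error-free on/off ratchet, the answer is

$$Q\le q\ln\frac{1-q}{q},\qquad -q\ln q-(1-q)\ln(1-q)=h,\quad q\le\tfrac12 . \tag{2}$$

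This improves Eq. (1) for every $h>0$ and cannot be lowered. We also obtain the optimal replacements for the Markovian and transfer-entropy bounds, and the optimal bound on large fluctuations of the work.

We build on two earlier ideas. Shiraishi and Saito [15] showed that a relaxation produces at least as much entropy as the relative entropy between its initial and final states; see also Ref. [16] for time-independent driving. We prove a version of their inequality for exponential moments of the heat, using their device of halving the time interval. Reeb and Wolf [17] found the tight bound on relative entropy in terms of entropy difference, and applied it to systems with finitely many states. We apply it to the settings of the controller, so that the system itself may be continuous.

The model is introduced in Sec. II. Section III defines the information measures and proves the basic inequality. The bounds are derived in Sec. IV. Section V shows that they are optimal and applies them to the sawtooth ratchet. We conclude in Sec. VI, and the Appendices contain the longer proofs.

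## II. MODEL: RATCHET WITH $m$ POTENTIALS

An overdamped particle moves on a line. The controller has at its disposal $m\ge2$ time-independent potentials $V_0,\dots,V_{m-1}$, which are Lipschitz continuous and share the same period. The period, $k_BT$ and the friction coefficient are set to unity. At time $t_k=k\Delta t$ the controller selects a value $C_k$, and until $t_{k+1}$

$$\dot x=-V'_{C_k}(x)-F+\sqrt2\,\xi(t). \tag{3}$$

Here $F$ is a constant load and $\xi$ is a unit Gaussian white noise. We write $x_k$ for $x(t_k)$ modulo 1, and integrals run over one period. While $V_c$ acts, the heat $\hat Q$ absorbed from the bath is the increment of $U_c(x)=V_c(x)+Fx$ along the trajectory on the line.

The choice of $C_k$ may depend on the past trajectory, on earlier actions, and on random numbers independent of the bath. Measurement errors, delays and memory are therefore allowed.

We call the controller *error-free* if $C_k=g(x_k,C_{k-1})$, with $g(x,g(x,c))=g(x,c)$. That is, repeating an update at once would change nothing. This includes any rule $C_k=g(x_k)$, as well as thresholds with hysteresis.

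The ratchet of Ref. [8] is error-free, with $m=2$ and $V_0=0$. Its potential $V_1$ is a sawtooth of height $\mathcal V$, which rises on $(0,a)$ and falls on $(a,1)$. It is switched on when $x_k\in(a,1)$.

Except in Sec. IV D, we consider the long-time regime, in which the sequence $(x_k,C_k)$ is stationary. The mean heat absorbed per update is then the net work extracted,

$$Q=W_{\rm out}-W_{\rm in},\qquad W_{\rm out}=Fv\,\Delta t,\qquad W_{\rm in}=\langle V_{C_k}(x_k)-V_{C_{k-1}}(x_k)\rangle, \tag{4}$$

where $v$ is the mean velocity.

## III. INFORMATION AND RELAXATION

### A. Definitions

We denote by $H$, $I$ and $D$ the entropy, mutual information and relative entropy [18]. Let $Z_k=(C_k,C_{k-1},\dots)$ be the control history. The entropy rate, the transfer entropy and the Markovian mutual information are

$$h=H(C_k|Z_{k-1}),\qquad \mathcal T=I(x_k;C_k|Z_{k-1}),\qquad \Delta I=I(x_k;C_k)-I(x_{k+1};C_k). \tag{5}$$

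The entropy reduction per measurement of Ref. [8] is $-k_Bh$. These measures are ordered,

$$\Delta I\le\mathcal T\le h . \tag{6}$$

The first inequality is due to Ref. [10], and Appendix A checks it for our class of controllers. The second is an equality for error-free control.

Let $P^+(x,c)$ be the distribution of $(x_k,C_k)$, just after an update. Let $P^-(x,c)$ be that of $(x_{k+1},C_k)$, just before the next one. By stationarity they have the same marginal $\rho(x)$, and we write $P^\pm(x,c)=\rho(x)\,r^\pm_x(c)$. The switching probability is $p=\mathrm{Prob}(C_{k+1}\neq C_k)$.

Two functions will appear throughout:

$$H_m(q)=-q\ln\frac{q}{m-1}-(1-q)\ln(1-q),\qquad E(q)=\ln\frac{(m-1)(1-q)}{q}. \tag{7}$$

The first is the largest entropy of a distribution on $m$ points with one entry equal to $1-q$. It increases from $0$ to $\ln m$ on $[0,1-1/m]$. The two are related by $H_m(q)+\ln(1-q)=qE(q)$. This concave function of $q$ is maximal at $q=w_m/(1+w_m)$, where it takes the value $w_m$ defined by

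$$w_m e^{w_m}=\frac{m-1}{e}. \tag{8}$$

In particular, $w_2\simeq0.2785$.

### B. Relaxation between updates

Let us fix $c$ and omit it from the notation. For periodic functions $\phi$ and $0\le\theta\le1$, define

$$(G_t^\theta\phi)(x)=\big\langle e^{\theta\hat Q}\,\phi(x(t))\big\rangle_{x}, \tag{9}$$

where the trajectory starts at $x$. Since heat is additive, $G^\theta_{t+s}=G^\theta_tG^\theta_s$.

On the line, the propagator of Eq. (3) satisfies $K_t(x,y)e^{U(y)-U(x)}=K_t(y,x)$. The kernel of $G_t^\theta$ is therefore $K_t(x,y)^{1-\theta}K_t(y,x)^\theta$. Summing over periodic images gives a bounded, strictly positive kernel on the ring, with the familiar symmetry [19]

$$\int\psi\,G_t^\theta\phi=\int\phi\,G_t^{1-\theta}\psi . \tag{10}$$

In particular, $G^1_t$ propagates probability densities and preserves integrals.

Our basic inequality is the following. For $1/2\le\theta<1$, $\alpha=1/\theta$ and any bounded $\phi\ge0$,

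$$\int u^{\alpha}\le\int\phi\,u^{\alpha-1},\qquad u=G^\theta_{\Delta t}\phi . \tag{11}$$

To prove it, put $t=\Delta t/2$ and $\chi=G_t^\theta\phi$, so that $u=G_t^\theta\chi$. The map $y\mapsto y^\alpha$ is convex and $\theta\alpha=1$. Jensen's inequality thus gives

$$\int u^\alpha\le\int G_t^1(\chi^\alpha)=\int\chi^\alpha . \tag{12}$$

The map $y\mapsto y^{\alpha-1}$ is concave, because $1<\alpha\le2$, and $\theta(\alpha-1)=1-\theta$. Hence $G_t^{1-\theta}(\chi^{\alpha-1})\le(G_t^\theta\chi)^{\alpha-1}=u^{\alpha-1}$. Using Eq. (10),

$$\int\chi^\alpha=\int\chi^{\alpha-1}\,G^\theta_t\phi=\int\phi\,G_t^{1-\theta}(\chi^{\alpha-1})\le\int\phi\,u^{\alpha-1}. \tag{13}$$

Equations (12) and (13) prove Eq. (11).

The limit $\theta\to1$ bounds the mean heat. From Eqs. (10) and (11),

$$\int(\phi-u)(u^{\alpha-1}-1)\ge\int(u-\phi)=\int\phi\,\big\langle e^{(1-\theta)\hat Q}-1\big\rangle_x\ge(1-\theta)\int\phi\,\langle\hat Q\rangle_x .$$

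We divide by $\alpha-1=(1-\theta)/\theta$. If $\phi$ is not zero, $u$ is bounded above and away from zero uniformly in $\theta$, so dominated convergence yields

$$\int\phi\,\langle\hat Q\rangle_x\le\int(\phi-u)\ln u,\qquad u=G^1_{\Delta t}\phi . \tag{14}$$

This is the Shiraishi–Saito inequality, here in the presence of a load.

## IV. THERMODYNAMIC BALANCE

### A. Second law

Whatever the controller remembers, the particle evolves in $V_c$ once $C_k=c$ has been chosen. Therefore $P^-(\cdot,c)$ is the image of $P^+(\cdot,c)$ under the corresponding $G^1_{\Delta t}$. Applying Eq. (14) to each $c$ and summing,

$$Q\le\mathcal B\equiv\sum_c\int(P^+-P^-)\ln P^- . \tag{15}$$

The common marginal $\rho$ drops out of the logarithm. Since $\Delta I=\int\rho\,[H(r_x^-)-H(r_x^+)]$, we obtain

$$\mathcal B=\int\rho\sum_c(r_x^+-r_x^-)\ln r_x^-=\Delta I-D(P^+\|P^-). \tag{16}$$

Thus $\mathcal B$ needs the same two distributions as the Markovian bound $Q\le\Delta I$. It is strictly smaller unless $P^+=P^-$, in which case both bounds vanish and no work is extracted.

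Equation (16) also puts a ceiling on the work. If $1-q$ is the largest entry of $r_x^-$, the sum over $c$ is at most $\ln(1-q)+H(r_x^-)\le qE(q)$. Consequently,

$$Q\le w_m . \tag{17}$$

With two potentials, at most about 40% of $k_BT\ln2$ can be extracted per update.

### B. Error-free control

Consider the set of pairs $(x,c)$ with $g(x,c)=c$. It has probability $1$ under $P^+$ and probability $1-p$ under $P^-$. Relative entropy decreases under coarse graining, so $D(P^+\|P^-)\ge-\ln(1-p)$ and

$$Q\le\Delta I+\ln(1-p)\le h+\ln(1-p). \tag{18}$$

Since $-\ln(1-p)\ge p$, on average at least $k_BT$ is lost per switch.

We can now eliminate $p$. Let $q_h\in[0,1-1/m]$ solve $H_m(q_h)=h$. Fano's inequality [18] gives $h\le H(C_k|C_{k-1})\le H_m(p)$, and therefore $p\ge q_h$. Then

$$Q\le\Phi_m(h)\equiv h+\ln(1-q_h)=q_hE(q_h), \tag{19}$$

which is Eq. (2) for $m=2$.

The same argument works with $h$ replaced by $H(C_k|C_{k-1},\dots,C_{k-l})$, for any $l\ge1$, because this quantity lies between $h$ and $H_m(p)$. Equation (19) may thus be used with the finite-memory estimators of Ref. [8], without assuming that they have converged.

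The function $\Phi_2$ is not monotonic. It peaks at $h\simeq0.524$ and vanishes at $h=\ln2$. An error-free ratchet whose controller records a full bit per update delivers no net work.

### C. Arbitrary control

We use Theorems 1 and 2 of Ref. [17]. They state that two distributions $s,r$ on $m$ points satisfy $D(s\|r)\ge M(H(s)-H(r))$, where

$$M(y)=\min\Big\{\epsilon\ln\tfrac{\epsilon}{q}+(1-\epsilon)\ln\tfrac{1-\epsilon}{1-q}\;:\;H_m(\epsilon)-H_m(q)=y,\quad 0\le\epsilon,q\le1-\tfrac1m\Big\}. \tag{20}$$

Moreover, $M$ is convex and $M(y)\ge y^2/(3\ln^2m)$.

We apply this to $r_x^\pm$ and average over $x$. By convexity, $D(P^+\|P^-)\ge M(-\Delta I)$, so that $Q\le\Delta I-M(-\Delta I)$.

Now, $H_m(q)-H_m(\epsilon)$ minus the expression minimized in Eq. (20) equals $(q-\epsilon)E(q)$. If $\Delta I\ge0$, Eq. (6) then gives

$$Q\le\Psi_m(\mathcal T)\equiv\max\Big\{(q-\epsilon)E(q)\;:\;H_m(q)-H_m(\epsilon)\le\mathcal T,\quad 0\le\epsilon\le q\le1-\tfrac1m\Big\}. \tag{21}$$

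If $\Delta I<0$, then $Q<0$ and Eq. (21) holds trivially.

The function $y-y^2/(3\ln^2m)$ increases on $[0,\ln m]$, so a simpler consequence is $Q\le\mathcal T-\mathcal T^2/(3\ln^2m)$. This is to be compared with the Sagawa–Ueda bound $Q\le\mathcal T$ [3].

### D. Fluctuations

We now drop stationarity, and the control rule may change with time. Let $\hat Q_n$ be the heat absorbed up to $t_n$. It differs from the net work extracted by a bounded boundary term. We assume only that the initial density satisfies $\rho_0\le\rho_{\max}$.

For $0<\lambda<1$, define

$$\Lambda_m(\lambda)=\max_{0\le q\le1}\Big[1-q+(m-1)^\lambda q^{1-\lambda}(1-q)^\lambda\Big]. \tag{22}$$

For instance, $\Lambda_m(1/2)=(1+\sqrt m)/2$. In Appendix B we deduce from Eq. (11) that, for every controller and every $n\ge1$,

$$\big\langle e^{\lambda\hat Q_n}\big\rangle\le e\,n\,(m\rho_{\max})^\lambda\,\Lambda_m(\lambda)^{n-1}. \tag{23}$$

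Markov's inequality then gives

$$\mathrm{Prob}(\hat Q_n\ge nw)\le e\,m\rho_{\max}\,n\,e^{-nJ_m(w)},\qquad J_m(w)=\sup_{0<\lambda<1}\big[\lambda w-\ln\Lambda_m(\lambda)\big]. \tag{24}$$

Appendix C shows that $J_m(w)>0$ for $w>w_m$. By the Borel–Cantelli lemma, $\limsup\hat Q_n/n\le w_m$ with probability one. The ceiling (17) therefore holds along individual trajectories.

For comparison, the efficacy argument of Ref. [1] gives $\langle e^{\hat Q_n}\rangle\le\rho_{\max}m^n$, and hence the exponent $w-\ln m$. For $m=2$ and $w=\ln2$ this says nothing, whereas the choice $\lambda=1/2$ already gives $J_2(\ln2)>0.158$.

### E. Efficiency

The efficiency of Ref. [8] is $\eta=W_{\rm out}/(W_{\rm in}+h)$, for $W_{\rm out}>0$. Its denominator equals $W_{\rm out}+h-Q$. For error-free control, Eq. (18) replaces the bound $\eta\le1$ by

$$\eta\le\frac{W_{\rm out}}{W_{\rm out}-\ln(1-p)}\le\frac{Fv}{Fv+p/\Delta t}. \tag{25}$$

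The last expression involves only the output power and the switching frequency. The same bound holds if $\Delta I$ is used instead of $h$ in the definition of $\eta$.

## V. RESULTS

### A. Slow updates

For $F=0$ and $\Delta t\to\infty$, the particle equilibrates between updates, and $\ln P^-(x,c)$ equals $-V_c(x)$ plus a function of $c$. Since $P^+$ and $P^-$ have the same marginal in $c$,

$$\mathcal B=\sum_c\int(P^--P^+)V_c=Q .$$

Equation (15) thus becomes an equality, for all potentials and all controllers.

It follows that no better bound can be built from $P^\pm$ alone. Take any ratchet, discard the values of $c$ that never occur, and construct a second ratchet as follows. Its potentials are $-\ln P^-(x,c)$, it has no load, and its controller selects $c$ with probability $r_x^+(c)$.

As $\Delta t\to\infty$, the actions of the second ratchet form a Markov chain with transition probabilities $\int P^-(x|c)\,r_x^+(c')$. These are positive, and they leave the original distribution of $c$ invariant. The second ratchet therefore has the same $P^\pm$ as the first, and it extracts exactly $\mathcal B$.

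### B. Ratchets that reach the bounds

Fix $0\le\epsilon<q<1-1/m$ and put $E=E(q)$. Let $R_q$ be the $m\times m$ stochastic matrix with diagonal entries $1-q$ and off-diagonal entries $q/(m-1)$. There is a $\mu\in(0,q]$ such that

$$R_q=R_\mu R_\epsilon,\qquad 1-\frac{mq}{m-1}=\Big(1-\frac{m\mu}{m-1}\Big)\Big(1-\frac{m\epsilon}{m-1}\Big). \tag{26}$$

We divide the period into cells $A_j$ of length $R_q(0,j)$, and take $F=0$ and

$$V_c(x)=E\,(\delta_{0j}-\delta_{cj}),\qquad x\in A_j . \tag{27}$$

In equilibrium with $V_c$, the cell $A_j$ has probability $R_q(c,j)$. Note that $V_0=0$, so for $m=2$ this is an on/off ratchet with a square well.

On finding the particle in $A_j$, the controller moves from $c$ to $c'$ with probability $R_\mu(c,c')R_\epsilon(c',j)/R_q(c,j)$. Suppose that the particle equilibrates between updates. Given the control history, the cell then has distribution $R_q(C_{k-1},\cdot)$ before the update and $R_\epsilon(C_k,\cdot)$ after it. The update releases the energy $E(\delta_{c'j}-\delta_{cj})$. Hence

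$$\mathcal T=H_m(q)-H_m(\epsilon),\qquad Q=(q-\epsilon)E(q), \tag{28}$$

which saturates Eq. (21) for the maximizing pair $(q,\epsilon)$.

For $\epsilon=0$ the controller is error-free, with $C_k=j$. Switches occur independently with probability $q$, and each releases $E$. Then $h=H_m(q)$ and $Q=\Phi_m(h)$, which saturates Eqs. (18) and (19). The choice $q=w_m/(1+w_m)$ saturates Eq. (17).

Appendix C shows that these values are approached with Lipschitz potentials and finite $\Delta t$. It also shows that the exponent $J_m(w)$ is optimal for every $w>w_m$.

For $m=2$, this construction is a continuous-space version of the well-known two-level information engine [20,21], whose optimum is $w_2$. Our bounds show that no other pair of potentials can outperform it.

### C. Sawtooth ratchet

We first take the ratchet of Ref. [8] with $F=0$ and $\Delta t\to\infty$. The interval $(0,a)$ has equilibrium probability $a$ whether the potential is on or off. The actions are thus independent, and $p=2a(1-a)$.

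Switching on costs $\mathcal V/2$ on average, and switching off returns $1-\mathcal V/(e^{\mathcal V}-1)$. Therefore

$$Q=\mathcal B=-a(1-a)\Big[\frac{\mathcal V}{2}\coth\frac{\mathcal V}{2}-1\Big]. \tag{29}$$

A time-reversed experiment produces the same independent outcomes as the forward one. The unavailable information therefore equals $h$, and the associated bound is zero. Table I compares the bounds.

**TABLE I.** Upper bounds on $Q$ for slow updates and no load, from the closed expressions above. The parameters $a=1/3$ and $\mathcal V=5$ are those of Ref. [8].

| Bound | Value |
|---|---|
| Entropy rate [8] | $0.637$ |
| Markovian mutual information [10] | positive |
| Unavailable information [11,12] | $0$ |
| Eq. (19), from $h$ alone | $0.231$ |
| Eq. (18), from $h$ and $p$ | $0.049$ |
| Eq. (15), equal to the exact $Q$ | $-0.341$ |

We turn to fast updates, the regime of maximum output power [5,8]. Let $b$ be the largest value of $|V_c'+F|$. Appendix D proves that $|v|\le b$ and that, for small $\Delta t$, $p\ge0.06\,e^{-b}\sqrt{\Delta t}$. Equation (25) then gives

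$$\eta\le17\,Fb\,e^{b}\sqrt{\Delta t}. \tag{30}$$

The efficiency therefore vanishes under continuous monitoring. The particle recrosses the threshold ever more often, and each switch carries its own loss.

## VI. CONCLUSIONS

We have determined the optimal second law for an overdamped ratchet with $m$ fixed potentials. The entropy-rate, Markovian and transfer-entropy bounds are replaced by Eqs. (19), (15) and (21), respectively. Each new bound uses the same data as the one it replaces, and none can be lowered with those data. Equation (24) gives the optimal exponent for large fluctuations of the work.

The bounds of Sec. IV rely only on the Markov property between updates, the additivity of heat and the symmetry (10). They therefore hold unchanged for several interacting overdamped particles in periodic potentials. In particular, a collective on/off ratchet extracts at most $w_2k_BT$ per update, however many particles it contains.

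Three limitations should be noted. First, inertia changes Eq. (10), so our bounds are not claimed for underdamped engines such as that of Ref. [13]. Second, the unavailable-information bound uses additional data. Equation (15) is tighter in the example of Sec. V C and exact for slow updates without load, but we do not claim an ordering at every $\Delta t$. Third, the extremal ratchets are slow and unloaded, with the work collected by the controller. Finding the optimal bound at a prescribed sampling time or velocity remains open.

## Appendix A: Ordering of the information measures

The propagator on the ring is bounded, so $I(x_{k+1};Z_k)$ is finite. By the chain rule and stationarity,

$$\mathcal T=I(x_k;Z_k)-I(x_{k+1};Z_k)=\Delta I+\big[I(x_k;Z_k|C_k)-I(x_{k+1};Z_k|C_k)\big].$$

Given $C_k$ and $x_k$, the position $x_{k+1}$ is independent of $Z_k$. The bracket is thus non-negative by the data-processing inequality. Finally, $\mathcal T=h-H(C_k|x_k,Z_{k-1})\le h$.

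## Appendix B: Exponential moments of the heat

Write $\Lambda=\Lambda_m(\lambda)$. For non-negative numbers $y_0,\dots,y_{m-1}$,

$$\Big(\max_c y_c^{\lambda}\Big)\sum_c y_c^{1-\lambda}\le\Lambda\sum_c y_c . \tag{B1}$$

To see this, normalize the sum to unity and call $1-q$ the largest entry. By concavity, the other entries contribute at most $(m-1)^\lambda q^{1-\lambda}$ to $\sum_c y_c^{1-\lambda}$. Equation (22) then gives Eq. (B1).

Fix $z>\Lambda$, and set $\theta=\max(\lambda,1-\lambda)$ and $\alpha=1/\theta$. Let $G_c$ be the operator $G^\theta_{\Delta t}$ for the potential $V_c$. In each of the two cases below we construct functions $u_c\ge0$ and bound the finite quantity

$$N=\Big(\sum_c\int u_c^\alpha\Big)^{1/\alpha}.$$

*(i) $\lambda\le1/2$.* Define the weighted densities

$$\nu_k(x,c)=\big\langle e^{\lambda\hat Q_k}\,\delta(x-x_k)\,\delta_{c,C_k}\big\rangle .$$

By Eq. (10), they are propagated between updates by $G_c$. An update only redistributes their weight among the values of $c$. Thus

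$$\sum_c\nu_0(\cdot,c)=\rho_0,\qquad\sum_c\nu_{k+1}(\cdot,c)=\sum_cG_c\nu_k(\cdot,c).$$

Put $\phi_c=\sum_{k=0}^{n-1}z^{-k}\nu_k(\cdot,c)$ and $u_c=G_c\phi_c$. The recursion gives $\sum_c\phi_c\le\rho_0+z^{-1}\sum_cu_c$.

We now use Eq. (11), then Hölder's inequality and Eq. (B1) with $y_c=u_c^\alpha$:

$$N^\alpha\le\int\Big(\rho_0+\frac1z\sum_cu_c\Big)\max_cu_c^{\alpha-1}\le\|\rho_0\|_\alpha N^{\alpha-1}+\frac\Lambda zN^\alpha .$$

Hence $N\le\|\rho_0\|_\alpha/(1-\Lambda/z)$. Moreover,

$$\big\langle e^{\lambda\hat Q_n}\big\rangle=\sum_c\int G_c\nu_{n-1}(\cdot,c)\le z^{n-1}\sum_c\int u_c\le z^{n-1}m^\lambda N .$$

*(ii) $\lambda\ge1/2$.* Let $f_0=1$ and $f_{k+1}=\max_cG_cf_k$. Conditioning successively on the last, the previous and all earlier updates shows that $\langle e^{\lambda\hat Q_n}\rangle\le\int\rho_0f_n$ for any controller.

Define also $\phi_0=1$ and $\phi_{k+1}=1+z^{-1}\max_cG_c\phi_k$. By induction, $\phi_k\le\phi_{k+1}$ and $f_k\le z^k\phi_k$. Put $u_c=G_c\phi_{n-1}$, so that

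$$f_n\le z^{n-1}\max_cu_c,\qquad\phi_{n-1}\le\phi_n=1+z^{-1}\max_cu_c .$$

The same three inequalities as before give

$$N^\alpha\le\int\Big(1+\frac1z\max_cu_c\Big)\sum_cu_c^{\alpha-1}\le m^\lambda N^{\alpha-1}+\frac\Lambda zN^\alpha .$$

Hence $N\le m^\lambda/(1-\Lambda/z)$. By Hölder's inequality, $\langle e^{\lambda\hat Q_n}\rangle\le z^{n-1}\|\rho_0\|_{1/(1-\lambda)}N$.

In both cases we have arrived at

$$\big\langle e^{\lambda\hat Q_n}\big\rangle\le m^\lambda\,\|\rho_0\|_{1/(1-\lambda)}\,\frac{z^{n-1}}{1-\Lambda/z}.$$

The norm is at most $\rho_{\max}^\lambda$. For $z=\Lambda(1+1/n)$, the fraction equals $n(1+1/n)^n\Lambda^{n-1}\le en\Lambda^{n-1}$. This proves Eq. (23).

## Appendix C: Approach to the optimal bounds

We replace the steps in Eq. (27) by linear ramps, supported on a set $B$ of total length $\delta$. We then take $\Delta t$ so large that each propagator is within a factor $1\pm\delta$ of its equilibrium density. This is possible because, for $F=0$, the propagators converge uniformly to equilibrium.

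Given the entire past, the law of $x_k$ is now within $O(\delta)$ in total variation of the ideal law used in Sec. V B. The potentials are uniformly bounded. The quantities $p$, $h$ and $\mathcal T$ are averages of continuous functions of the conditional cell probabilities. Hence $Q$, $p$, $h$ and $\mathcal T$ tend to their ideal values as $\delta\to0$. A prescribed upper limit on $\mathcal T$ can be respected by first increasing $\epsilon$ slightly.

We next examine the exponent. The function maximized in Eq. (22) is strictly concave and equals $1-q+qe^{\lambda E(q)}$. Its derivative vanishes when $E=E(q)$ satisfies

$$\frac{1-e^{-\lambda E}}{\lambda}=1+(m-1)e^{-E}. \tag{C1}$$

For $E>0$, the left side increases from $0$ to $1/\lambda$, and the right side decreases to $1$. There is thus a unique positive root $E_\lambda$, which is continuous in $\lambda$. It tends to $1+w_m$ as $\lambda\to0$, and diverges as $\lambda\to1$.

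Substitution gives $\Lambda_m(\lambda)=(1-\lambda)e^{\lambda E_\lambda}$. Hence $\ln\Lambda_m(\lambda)=\lambda w_m+o(\lambda)$, and $J_m(w)>0$ for $w>w_m$.

Let $q$ be the maximizer, and define

$$s=\frac{qe^{\lambda E_\lambda}}{\Lambda_m(\lambda)}=1-\frac{1-q}{\Lambda_m(\lambda)},\qquad w(\lambda)=sE_\lambda .$$

As $\lambda\to0$, $w(\lambda)\to w_m$. For $\lambda\ge1/2$ we have $\Lambda_m(\lambda)\ge\Lambda_m(1/2)>1$, so $s$ stays away from zero, and $w(\lambda)\to\infty$ as $\lambda\to1$. Every $w>w_m$ is therefore of the form $w(\lambda)$.

Take the smoothed ratchet with this $q$ and $\epsilon=0$. Outside $B$, its transition densities are at least $1-O(\delta)$ times the ideal ones. The event that $x_1,\dots,x_n$ avoid $B$ and that exactly $l$ switches occur has probability at least

$$[1-O(\delta)]^n\binom nl q^l(1-q)^{n-l}.$$

On this event $\hat Q_n\ge(l-2)E_\lambda$. Choosing $l=\lceil ns\rceil+2$ and using Stirling's formula,

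$$\limsup_{n\to\infty}\Big[-\frac1n\ln\mathrm{Prob}(\hat Q_n\ge nw)\Big]\le s\ln\frac sq+(1-s)\ln\frac{1-s}{1-q}+O(\delta).$$

The right side equals $\lambda w-\ln\Lambda_m(\lambda)+O(\delta)\le J_m(w)+O(\delta)$. No exponent larger than $J_m(w)$ can hold for all ratchets.

## Appendix D: Switching probability for fast updates

Let $\bar\rho$ be the density of the particle, averaged over one update interval. We sum the Fokker–Planck equations over $c$ and average them in time. This gives $\bar f\bar\rho-\bar\rho'=v$, where the mean force satisfies $|\bar f|\le b$. Integration over a period shows that $|v|\le b$.

The periodic solution is

$$\bar\rho(x)\propto\int_0^1dy\,\exp\Big[-\int_x^{x+y}\bar f\Big].$$

The integrand lies between $e^{-by}$ and $e^{by}$, so $\min\bar\rho\ge e^{-b}\max\bar\rho\ge e^{-b}$.

Put $\ell=\sqrt{\Delta t}$, and assume that $2b\ell\le1$ and $7\ell<\min(a,1-a)$. At a uniformly chosen time $t\in(t_0,t_1)$, the particle is within $\ell$ of the threshold $x=0$ with probability at least $2\ell e^{-b}$.

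Between $t$ and $t_2$, the drift displaces it by at most $\ell$. The noise displaces it by $\sigma\zeta$, where $\sqrt2\,\ell\le\sigma\le2\ell$ and $\zeta$ is a standard Gaussian variable independent of the past. If $\zeta\in[3/2,5/2]$, the particle ends in $(0,7\ell]$ and $C_2=0$. If $-\zeta$ lies in that interval, then $C_2=1$.

Each of these events has probability greater than $0.06$, and one of them implies $C_2\ne C_0$. Therefore

$$2p\ge\mathrm{Prob}(C_2\neq C_0)\ge0.12\,e^{-b}\sqrt{\Delta t}.$$
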